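\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal Rosenthal-Burkholder Inequalities for Matrix Martingales
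under the Spectral and Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the moments of a matrix martingale in terms of its predictable quadratic variation and its increments.
For the spectral norm, we prove a Rosenthal-Burkholder inequality for all $p\geq1$ that has no dimension factor and requires no almost sure bound on the quadratic variation.
Its leading term is a Dudley-type integral of the eigenvalues of the random quadratic variation, and is optimal for every prescribed spectrum.
Its second term is of Bennett type, and is optimal for flat spectra.
Both terms improve on the inequality of Peng, Xin and Zhang.
For Schatten norms, and more generally for noncommutative martingales, we prove the inequality with the optimal coefficients $\sqrt p$ and $p$, which solves a problem of Junge and Zeng.
This bound belongs to a one-parameter family that extends the optimal scalar bounds of Pinelis and contains the recent $p/\log p$ bound of Jiao, Os\k{e}kowski, Wu and Zuo.
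We apply the results to covariance estimation and principal component analysis on adaptively collected data.
\end{abstract}

\section{Introduction}\label{sec:intro}

Norm bounds for sums of random matrices are a basic tool in statistics and machine learning \citep{tropp2015}, and for dependent data they are usually derived from a martingale inequality.
For scalar martingales, the best moment bounds in terms of the quadratic variation and the largest increment are known up to universal constants \citep{hitczenko1990,pinelis1994}.
For matrix martingales less is known.
Let $(M_k)$ be a martingale of self-adjoint $d\times d$ matrices with $M_0=0$ and differences $X_k$, and write
\[
M^\star=\sup_k\|M_k\|,\qquad X^\star=\sup_k\|X_k\|,\qquad \qv{M}=\sum_{k\geq1}\E[X_k^2\mid\sF_{k-1}].
\]
\citet[Theorem~2.1]{peng2025} proved that, for $p\geq2$,
\begin{equation}\label{eq:pxz}
\|M^\star\|_p\leq 87\sqrt{p\vee\log d}\,\big\|\|\qv{M}\|^{1/2}\big\|_p+50\,(p\vee\log d)\,\|X^\star\|_p .
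\end{equation}
They also replaced $d$ by an effective rank, provided that $\qv{M}$ is almost surely dominated by a deterministic matrix.
This leaves three questions.
Is the deterministic bound needed?
How should the estimate depend on the eigenvalues of $\qv{M}$?
And do the coefficients $\sqrt p$ and $p$ persist for Schatten norms?
The last question is a problem of \citet[Problem~2.5]{junge2015}, recalled as open in \citep{peng2025}.

We take up these questions in turn.
Let $N_V(t)$ be the number of eigenvalues of $V$ that exceed $t^2$.
Theorem~\ref{thm:spectral} states that, for all $p\geq1$ and with $V=\qv{M}$,
\begin{equation}\label{eq:intro_spectral}
\|M^\star\|_p\lesssim\bigg\|\int_0^{\|V\|^{1/2}}\!\!\sqrt{p+\log N_V(t)}\,dt+X^\star+\frac{\ell X^\star}{\log\big(e+\ell (X^\star)^2/\|V\|\big)}\bigg\|_p,
\qquad \ell=p+\log\frac{\tr V}{\|V\|}.
\end{equation}
All quantities on the right are random, and no deterministic bound on $V$ is assumed.
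Theorem~\ref{thm:lower} shows that the integral is attained, up to a universal constant, for every prescribed sequence of eigenvalues.
For continuous martingales only the integral remains, so we obtain a Burkholder-Davis-Gundy inequality that is optimal for every spectrum.

For Schatten norms, Theorem~\ref{thm:schatten} gives, for all $p\geq2$,
\begin{equation}\label{eq:intro_schatten}
\big(\E\tr|M_n|^p\big)^{1/p}\leq15\sqrt p\,\big(\E\tr\qv{M}^{p/2}\big)^{1/p}+21\,p\,\Big(\sum_k\E\tr|X_k|^p\Big)^{1/p}.
\end{equation}
We prove this for martingales in any finite von Neumann algebra, which is the setting of Junge and Zeng's problem.
We also obtain the full trade-off between the two coefficients, and a version with a maximal diagonal term whose constant stays bounded as $p\to2$.

\paragraph{Related Work}
Freedman's inequality for matrix martingales is due to \citet{oliveira2009} and \citet{tropp2011}.
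Versions with an intrinsic dimension appear in \citep{minsker2017,kroshnin2024,martinez2026}; there the intrinsic dimension is computed from a deterministic matrix, such as the mean of $\qv{M}$ or an upper bound for it.
The Burkholder-Davis-Gundy inequality with coefficient $\sqrt{p\vee\log d}$ was obtained in \citep{peng2025,maitre2025}.

The noncommutative Burkholder inequality was proved by \citet{junge2003}, and \citet{randrianantoanina2007} obtained a constant of order $p$.
Junge and Zeng obtained the coefficients $\sqrt p$ and $p$ for independent summands \citep{junge2013}, and for martingales when the right-hand side is measured in $L^\infty$ \citep{junge2015}.

The closest earlier work is that of \citet{jiao2026}, who recently proved the noncommutative Burkholder inequality with the coefficient $p/\log p$ on both terms.
Their theorem does not give $\sqrt p$ on the quadratic variation, but our proof of \eqref{eq:intro_schatten} follows their scheme.
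That scheme truncates the increments, stops the quadratic variation with the projections of \citet{cuculescu1971}, applies a Bennett bound with an $L^2$ factor to the difference of two consecutive levels, and sums over dyadic levels.
The telescoping identity \eqref{eq:telescope} below also appears in their paper, and a related decomposition underlies the interpolation theorem of \citet{randrianantoanina2022}.

In \citep{jiao2026} the increments and the quadratic variation are cut at the same level, and the stopping argument uses that no single conditional variance exceeds this level.
We cut them at different levels.
Ordinary Cuculescu projections would still suffice for \eqref{eq:intro_schatten}.
For the full trade-off, however, the variance level lies far below the size of the increments, and for \eqref{eq:intro_spectral} we must stop martingales with unbounded increments.
We therefore replace the projections by averages of projections (Lemma~\ref{lem:damping}).
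The proof of \eqref{eq:intro_spectral} combines this lemma with chaining in the manner of \citet{dudley1967} and with the good $\lambda$ method \citep{burkholder1973}, which is also the method of \citep{pinelis1994,peng2025}.

\paragraph{Notation}
We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$, and $a\simeq b$ if also $b\lesssim a$.
The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $t_+=t\vee0$.
The space of self-adjoint $d\times d$ matrices is $\HB^d$, the spectral norm is $\|\cdot\|$, and the $L^p$ norm is $\|\cdot\|_p$.
Inequalities between self-adjoint operators refer to the positive semi-definite (PSD) order, and scalars stand for multiples of the identity.
The eigenvalues of a PSD matrix or trace-class operator $V$ are $\lambda_1(V)\geq\lambda_2(V)\geq\cdots$, padded with zeros.
Its effective rank is $r(V)=\tr V/\|V\|$, with $r(0)=1$.
Truncation at level $b$ is the function $\chi_b(t)=(-b)\vee(t\wedge b)$.

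\paragraph{Organization}
Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies them to adaptively collected data.
Section~\ref{sec:proofs} proves the two main inequalities, and Section~\ref{sec:conclusion} lists what remains open.
The corollaries, lower bounds and extensions are proved in the appendices.

\section{Main Results}\label{sec:main}

We treat the spectral norm in Section~\ref{sec:main_spectral}, and Schatten norms and noncommutative martingales in Section~\ref{sec:main_schatten}.

\subsection{The Rosenthal-Burkholder Inequality under the Spectral Norm}\label{sec:main_spectral}

Let $(M_k)_{k\geq0}$ be an $\HB^d$-valued martingale for a filtration $(\sF_k)_{k\geq0}$, with $M_0=0$.
We write $\E_k$ for the conditional expectation given $\sF_k$, define $X_k$, $M^\star$, $X^\star$ and $\qv{M}$ as in Section~\ref{sec:intro}, and assume that $\qv{M}$ is almost surely finite.

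For $p\geq1$, a PSD matrix or trace-class operator $V$, and $b\geq0$, define the \emph{Gaussian term} and the \emph{jump term}
\[
\cG_p(V)=\int_0^{\|V\|^{1/2}}\!\!\sqrt{p+\log N_V(t)}\,dt,\qquad
\cJ_p(V,b)=b+\frac{\ell b}{\log(e+\ell b^2/\|V\|)},
\]
where $N_V(t)=\#\{i:\lambda_i(V)>t^2\}$ and $\ell=p+\log r(V)$.
The fraction is read as $0$ if $V=0$.
In terms of eigenvalues,
\begin{equation}\label{eq:G_sum}
\cG_p(V)=\sqrt{p\lambda_1(V)}+\sum_{i\geq2}\Big(\sqrt{p+\log i}-\sqrt{p+\log(i-1)}\Big)\sqrt{\lambda_i(V)},
\end{equation}
so $\cG_p$ is nondecreasing in each eigenvalue.
Since $N_V(t)\leq\tr V/t^2$, Jensen's inequality gives
\begin{equation}\label{eq:G_bounds}
\sqrt{p\|V\|}\leq\cG_p(V)\leq\sqrt{(p+2+\log r(V))\|V\|}.
\end{equation}

Our first main result is the following.

\begin{theorem}[Rosenthal-Burkholder Inequality under the Spectral Norm]\label{thm:spectral}
There is a universal constant $C$ such that, for every $p\geq1$,
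\begin{equation}\label{eq:spectral}
\|M^\star\|_p\leq C\,\big\|\cG_p(\qv{M})+\cJ_p(\qv{M},X^\star)\big\|_p .
\end{equation}
It has the following extensions.
\begin{enumerate}[(a)]
\item \textit{Majorants:} On the right-hand side, $(\qv{M},X^\star)$ may be replaced by any random pair $(W,B)$, with $W$ PSD and of finite trace, such that $\lambda_i(\qv{M})\leq\lambda_i(W)$ for all $i$ and $X^\star\leq B$ almost surely.
\item \textit{Rectangular Matrices:} The inequality holds for rectangular martingales if $\qv{M}$ denotes the block diagonal matrix with blocks $\sum_k\E_{k-1}[X_kX_k^*]$ and $\sum_k\E_{k-1}[X_k^*X_k]$.
\item \textit{Infinite Dimensions:} The inequality holds for martingales of self-adjoint Hilbert-Schmidt operators on a separable Hilbert space, if $\tr\qv{M}<\infty$ almost surely.
\end{enumerate}
\end{theorem}

The next corollary has the same shape as \eqref{eq:pxz}.

\begin{corollary}\label{cor:rank}
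Let $p\geq1$, and suppose that $\sigma=\|\|\qv{M}\|^{1/2}\|_p\in(0,\infty)$ and $b=\|X^\star\|_p<\infty$.
Put $\bar r=\|(\tr\qv{M})^{1/2}\|_p^2/\sigma^2\in[1,d]$ and $\ell=p+\log\bar r$.
Then
\[
\|M^\star\|_p\lesssim\sqrt{\ell}\,\sigma+b+\frac{\ell b}{\log(e+\ell b^2/\sigma^2)}\lesssim\frac{\ell}{\log(1+\ell)}\,(\sigma+b).
\]
\end{corollary}

For continuous martingales the jump term disappears.

\begin{corollary}[Burkholder-Davis-Gundy Inequality]\label{cor:bdg}
Let $(M_t)_{t\geq0}$ be a continuous local martingale in $\HB^d$ with $M_0=0$ and matrix quadratic variation $\qv{M}_t$.
For every $p\geq1$ and every stopping time $\rho$ with $\qv{M}_\rho$ almost surely finite,
\[
\Big\|\sup_{t\leq\rho}\|M_t\|\Big\|_p\leq C\,\big\|\cG_p(\qv{M}_\rho)\big\|_p .
\]
\end{corollary}

Both terms of \eqref{eq:spectral} are attained by diagonal martingales.

\begin{theorem}[Lower Bounds]\label{thm:lower}
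Let $p\geq1$ and $d\geq1$.
\begin{enumerate}[(a)]
\item For every PSD $\Lambda\in\HB^d$ there is a continuous martingale in $\HB^d$ such that $\lambda_i(\qv{M})\leq\lambda_i(\Lambda)$ for all $i$ almost surely, and $\|M^\star\|_p\gtrsim\cG_p(\Lambda)$.
There are also discrete-time martingales with these properties and with $\|X^\star\|_p$ arbitrarily small.
\item For all $\sigma,b>0$ there is a martingale in $\HB^d$ such that $\qv{M}\leq\sigma^2$ and $X^\star\leq b$ almost surely, and
\[
\|M^\star\|_p\geq\frac{b}{2e}\bigg\lfloor\frac{\ell}{\log(e+2\ell b^2/\sigma^2)}\bigg\rfloor,\qquad\ell=p+\log d .
\]
\end{enumerate}
\end{theorem}

The bound in (b) is of the order $\cJ_p(\sigma^2I_d,b)$ unless the integer part vanishes.
In that case $\cJ_p\simeq b$, and a term of this size is unavoidable because $X^\star\leq2M^\star$.
Theorem~\ref{thm:spectral} is proved in Section~\ref{sec:proof_spectral}, and the other three statements in Appendix~\ref{app:spectral}.

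\paragraph{Discussion}
Corollary~\ref{cor:rank} contains \eqref{eq:pxz} up to the values of the constants.
It also contains the dimension-free version in \citep{peng2025}, which assumes $\qv{M}\leq\Upsilon$ almost surely for a deterministic $\Upsilon$ and uses $r(\Upsilon\wedge\sigma^2)$ in place of $d$.
Indeed, in that case $\tr\qv{M}\leq\tr(\Upsilon\wedge\sigma^2)\,(1\vee\|\qv{M}\|/\sigma^2)$, so $\bar r\leq2r(\Upsilon\wedge\sigma^2)$ for $p\geq2$.

Besides the range $p\geq1$, there are three gains.
First, the effective rank is that of the realized quadratic variation.
If $\qv{M}$ is the projection onto a uniformly random line, then $\bar r=1$, whereas $\Upsilon\wedge\sigma^2=I_d$ for every admissible $\Upsilon$.
Second, the coefficient $(p/\log p)\vee\log d$ of $\sigma+b$ in \citep{peng2025} becomes $\ell/\log(1+\ell)$, which for fixed $p$ is at most of order $\log d/\log\log d$.
Third, $\cG_p$ can be far smaller than the effective rank suggests.
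If $\lambda_i(V)=\log^{-2}(ei)$ for $i\leq d$, then $\cG_p(V)\simeq\sqrt p$, while $\log r(V)\simeq\log d$.

For independent standard Gaussian variables $g_i$, one has $\E\max_i\sqrt{\lambda_i}|g_i|\simeq\max_i\sqrt{\lambda_i\log(ei)}$ \citep{vanhandel2017}.
One might hope to replace $\cG_1$ by this smaller quantity, but Theorem~\ref{thm:lower}(a) rules this out.
For $\lambda_i=1/\log(ei)$ the maximum equals $1$, while $\cG_1\simeq\log\log d$ as $d\to\infty$.
The reason is that a martingale can give further variance to the coordinates that are already ahead.

\subsection{The Rosenthal-Burkholder Inequality under Schatten Norms}\label{sec:main_schatten}

Let $\cM$ be a von Neumann algebra with a finite normal faithful trace $\tau$, not necessarily normalized, and let $\|x\|_p=(\tau|x|^p)^{1/p}$.
Let $\cM_0\subseteq\cM_1\subseteq\cdots$ be unital von Neumann subalgebras, with trace-preserving conditional expectations $\cE_k$.
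Matrix martingales are the case where $\cM$ consists of the bounded random $d\times d$ matrices and $\tau=\E\tr$.

Let $(x_k)_{0\leq k\leq n}$ be a self-adjoint martingale in $L^p(\cM)$ with $x_0=0$.
We write $dx_k=x_k-x_{k-1}$ and $\qv{x}=\sum_{k=1}^n\cE_{k-1}(dx_k^2)$, and set
\begin{align*}
s_p&=\big\|\qv{x}^{1/2}\big\|_p, & \Delta_p&=\Big(\sum_k\|dx_k\|_p^p\Big)^{1/p},\\
S_p&=\Big\|\Big(\sum_kdx_k^2\Big)^{1/2}\Big\|_p, & A_p&=\inf\{\|a\|_p:-a\leq dx_k\leq a\text{ for all }k\}.
\end{align*}
Here $A_p$ is the noncommutative counterpart of $\|\sup_k|dx_k|\|_p$.

\begin{theorem}[Noncommutative Rosenthal-Burkholder Inequality]\label{thm:schatten}
For all $p\geq2$ and $1\leq c\leq p$,
\begin{equation}\label{eq:schatten}
\|x_n\|_p\leq9\sqrt p\,e^{p/(2c)}\,s_p+21\,c\,\Delta_p .
\end{equation}
In particular, $\|x_n\|_p\leq15\sqrt p\,s_p+21p\,\Delta_p$.
The following also hold for all $p\geq2$.
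\begin{enumerate}[(a)]
\item \textit{Maximal Diagonal Term:} $\|x_n\|_p\lesssim\sqrt p\,e^{p/(2c)}s_p+cA_p$ for all $1\leq c\leq p$.
\item \textit{Unconditioned Square Function:} $\|x_n\|_p\lesssim\sqrt p\,S_p+p\,\Delta_p$.
\item \textit{Non-Self-Adjoint Martingales:} Inequality \eqref{eq:schatten} and part (b) remain true if $s_p$ and $S_p$ are replaced by the larger of their row and column versions.
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:schatten} is proved in Section~\ref{sec:proof_schatten}, and parts (a)--(c) in Appendix~\ref{app:schatten}.
For matrix martingales, Doob's inequality lets us replace $\E\tr|M_n|^p$ by $\E\sup_k\tr|M_k|^p$, at the cost of doubling the constants.

\paragraph{Discussion}
\citet{junge2015} asked whether the square function can have the coefficient $C\sqrt p$ when $\Delta_p$ has some coefficient $f(p)$, and they expected $f(p)=p$.
The arXiv version of their problem is written with $S_p$, and \citep{peng2025} quotes it with $s_p$.
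Theorem~\ref{thm:schatten} answers both forms with $f(p)\simeq p$.

Since $\sqrt p\,e^{p/(2c)}\leq\sqrt c\,e^{p/c}$, part (a) extends the whole family of bounds of \citet[Theorem~4.1]{pinelis1994}, which he showed to be optimal for scalar martingales.
The choice $c=p/(1+\frac12\log p)$ in \eqref{eq:schatten} gives
\[
\|x_n\|_p\lesssim p^{3/4}s_p+\frac{p}{\log p}\,\Delta_p ,
\]
which contains the main theorem of \citep{jiao2026}.
The maximal diagonal inequalities in \citep{junge2008,junge2013} have constants that blow up as $p\to2$, whereas part (a) is uniform on the whole range.

\section{Applications}\label{sec:app}

We consider covariance estimation when the sampling rule depends on the past, as in bandit problems and reinforcement learning.
Let $f_1,\dots,f_n$ be adapted random vectors in $\mathbb{R}^d$ of Euclidean norm at most $L$, and put
\[
\hat\Sigma_k=\sum_{j\leq k}f_jf_j^\top,\qquad\Sigma_k=\sum_{j\leq k}\E_{j-1}[f_jf_j^\top].
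\]
The martingale $M_k=\hat\Sigma_k-\Sigma_k$ satisfies $X^\star\leq L^2$ and $\qv{M}\leq L^2\Sigma_n$.
Theorem~\ref{thm:spectral}(a) therefore gives, for every $p\geq1$,
\begin{equation}\label{eq:cov}
\Big\|\max_{k\leq n}\|\hat\Sigma_k-\Sigma_k\|\Big\|_p\lesssim\Big\|L\,\cG_p(\Sigma_n)+L^2\big(p+\log r(\Sigma_n)\big)\Big\|_p .
\end{equation}
Suppose, for example, that $\Sigma_n$ has rank at most $m$, with a range that depends on the data.
Then \eqref{eq:cov} involves only $p+\log m$.
A deterministic upper bound for $\Sigma_n$ must cover every range that can occur, and in general leads to $\log d$.

For principal component analysis, let $\vartheta$ be the angle between leading eigenvectors of $\hat\Sigma_n$ and $\Sigma_n$.
The Davis-Kahan theorem \citep{yu2015} gives $(\lambda_1(\Sigma_n)-\lambda_2(\Sigma_n))\sin\vartheta\leq2\|\hat\Sigma_n-\Sigma_n\|$.
Hence the left side of this inequality also satisfies the bound \eqref{eq:cov}.

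\section{Proofs}\label{sec:proofs}

Both main inequalities rest on two lemmas, which we prove first.
We use the following standard facts about self-adjoint $a,b\in\cM$.
The Golden-Thompson inequality states that $\tau(e^{a+b})\leq\tau(e^ae^b)$ \citep{ruskai1972}.
For continuous $f$, the map $a\mapsto\tau f(a)$ is increasing if $f$ is increasing, and convex if $f$ is convex \citep{petz1985}.
Finally, $(\cE_ka)^2\leq\cE_k(a^2)$.

\subsection{Two Lemmas}

The first lemma replaces the operation of stopping a scalar martingale when its quadratic variation reaches $\sigma^2$.
It makes no assumption on the size of the individual terms.

\begin{lemma}[Damping]\label{lem:damping}
Let $v_1,\dots,v_n\in\cM$ be positive, let $V=\sum_kv_k$, and let $\sigma>0$.
There are operators $0\leq T_k\leq1$, with $T_k$ obtained from $v_1,\dots,v_k$ by products and functional calculus, such that
\[
\sum_kT_kv_kT_k\leq\tfrac43\sigma^2,\qquad\sum_k\tau\big((1-T_k)v_k\big)\leq\tau(V-\sigma^2)_+ .
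\]
If $V\leq\sigma^2$, then $T_k=1$ for all $k$.
\end{lemma}

\begin{proof}
Split each $v_k$ into $1+\lfloor3\|v_k\|/\sigma^2\rfloor$ equal parts, and list all the parts in order as $w_1,\dots,w_m$.
Then $w_i\leq\sigma^2/3$.
Put $W_i=w_1+\dots+w_i$, and define the Cuculescu projections
\[
P_0=1,\qquad P_i=P_{i-1}\ind_{[0,\sigma^2]}(P_{i-1}W_iP_{i-1}),\qquad Q_i=P_{i-1}-P_i .
\]
By construction, $P_{i-1}W_iP_{i-1}=P_iW_iP_i+Q_iW_iQ_i$, with $P_iW_iP_i\leq\sigma^2P_i$ and $Q_iW_iQ_i\geq\sigma^2Q_i$.
Moreover $Q_iW_iQ_i\leq\frac43\sigma^2Q_i$, because $P_{i-1}W_{i-1}P_{i-1}\leq\sigma^2$ and $w_i\leq\sigma^2/3$.
Telescoping gives
\begin{equation}\label{eq:telescope}
G:=\sum_iP_{i-1}w_iP_{i-1}=P_mVP_m+\sum_iQ_iW_iQ_i .
\end{equation}
The projections $P_m,Q_1,\dots,Q_m$ are orthogonal and sum to $1$.
Hence $G\leq\frac43\sigma^2$ and $\tau G\geq\tau(P_mV)+\sigma^2\tau(1-P_m)$.
The second bound yields
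\[
\sum_i\tau\big((1-P_{i-1})w_i\big)=\tau V-\tau G\leq\tau\big((1-P_m)(V-\sigma^2)\big)\leq\tau(V-\sigma^2)_+ .
\]

Let $T_k$ be the average of $P_{i-1}$ over the indices $i$ that come from $v_k$.
The last display is then the second assertion.
These indices contribute to $G$ the average of $P_{i-1}v_kP_{i-1}$.
This average equals $T_kv_kT_k$ plus the average of the positive operators $(P_{i-1}-T_k)v_k(P_{i-1}-T_k)$.
So $\sum_kT_kv_kT_k\leq G$, which proves the first assertion.
If $V\leq\sigma^2$, then every $P_i$ equals $1$.
\end{proof}

We will replace a martingale difference $h$ by $ThT$.
For self-adjoint $h$ and $0\leq T\leq1$,
\begin{equation}\label{eq:ThT}
(ThT)^2\leq Th^2T,\qquad\|h-ThT\|_2^2\leq2\tau\big((1-T)h^2\big).
\end{equation}
The first inequality holds because $T^2\leq1$.
For the second, left and right multiplication by $T$ are commuting positive contractions $\mathsf L,\mathsf R$ of $L^2(\cM)$, so that $(1-\mathsf{LR})^2\leq(1-\mathsf L)+(1-\mathsf R)$.

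The second lemma is a Bennett inequality in which $\tau(1)$ is replaced by an $L^2$ norm.
The use of $e^t-1-t$ for this purpose goes back to \citet{minsker2017}, and a close variant is proved in \citep[Section~3]{jiao2026}.

\begin{lemma}[Localized Bennett Inequality]\label{lem:bennett}
Let $(y_k)_{k\leq n}$ be a self-adjoint martingale with $y_0=0$, $\|dy_k\|_\infty\leq b$ and $\qv{y}\leq\sigma^2$.
For all $\theta>0$ and $t\geq0$,
\[
\tau\Big(|y_n|-\tfrac12\theta e^{\theta b}\sigma^2-b-t\Big)_+^2\leq2e^{-\theta t}\,\tau(y_n^2).
\]
\end{lemma}

\begin{proof}
Put $g=\frac12\theta^2e^{\theta b}$, so that $e^{\theta z}\leq1+\theta z+gz^2$ for $|z|\leq b$.
Let $v_k=\cE_{k-1}(dy_k^2)$, $H_k=\theta y_k-g\sum_{j\leq k}v_j$ and $Z=H_{k-1}-gv_k\in\cM_{k-1}$.
Then
\[
\tau e^{H_k}\leq\tau\big(e^Ze^{\theta dy_k}\big)\leq\tau\big(e^Z(1+gv_k)\big)\leq\tau e^{Z+gv_k}=\tau e^{H_{k-1}}.
\]
The three inequalities use, in order, Golden-Thompson, conditioning on $\cM_{k-1}$, and the convexity of $s\mapsto\tau e^{Z+sgv_k}$.
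Thus $\tau e^{H_n}\leq\tau(1)$.
With $\phi(z)=e^z-1-z$, this gives $\tau\phi(H_n)\leq-\tau H_n=g\,\tau(y_n^2)$.

For $a\geq0$ and all real $z$ we have $\phi(z)\geq\frac12e^a(z-a)_+^2$.
Take $a=\theta(b+t)$ and use $H_n\geq\theta y_n-g\sigma^2$ to obtain
\[
\tfrac12\theta^2e^{\theta(b+t)}\,\tau\big(y_n-g\sigma^2/\theta-b-t\big)_+^2\leq g\,\tau(y_n^2).
\]
Adding the same bound for $-y$ proves the lemma.
\end{proof}

\subsection{Proof of the Inequality under Schatten Norms}\label{sec:proof_schatten}

We prove \eqref{eq:schatten}.
For $p=2$ we have $\|x_n\|_2=s_2$, so let $p>2$.
We may assume that the differences are bounded.
Indeed, $\chi_b(dx_k)-\cE_{k-1}\chi_b(dx_k)$ tends to $dx_k$ in $L^p$ as $b\to\infty$, and its conditional second moment is at most $v_k:=\cE_{k-1}(dx_k^2)$.
Fix
\[
\alpha^2=\frac{2}{3p}\,e^{-p/c},\qquad\beta=\frac1{3c}.
\]

\paragraph{Step 1: Approximation at One Scale}
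For $\lambda>0$, let $h_k=\chi_{\beta\lambda}(dx_k)-\cE_{k-1}\chi_{\beta\lambda}(dx_k)$.
Then $\|h_k\|_\infty\leq2\beta\lambda$ and $\cE_{k-1}(h_k^2)\leq v_k$.
Also $\|dx_k-h_k\|_2^2\leq\tau(|dx_k|-\beta\lambda)_+^2$, since $1-\cE_{k-1}$ is a contraction of $L^2$.

Let $T_k\in\cM_{k-1}$ be given by Lemma~\ref{lem:damping} with $\sigma=\alpha\lambda$, and let $x^\lambda$ be the martingale with differences $T_kh_kT_k$.
By that lemma, \eqref{eq:ThT} and the orthogonality of martingale differences,
\[
\|dx_k^\lambda\|_\infty\leq2\beta\lambda,\qquad\qv{x^\lambda}\leq\tfrac43\alpha^2\lambda^2,\qquad\|x_n-x_n^\lambda\|_2\leq F(\lambda),
\]
where $F$ is the nonincreasing function
\[
F(\lambda)=\Big(\sum_k\tau(|dx_k|-\beta\lambda)_+^2\Big)^{1/2}+\Big(2\tau\big(\qv{x}-\alpha^2\lambda^2\big)_+\Big)^{1/2}.
\]

\paragraph{Step 2: Summation over Scales}
For self-adjoint $z\in L^2(\cM)$ and $a\geq0$, put $\dist_a(z)=\|(|z|-a)_+\|_2$.
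This is the $L^2$ distance from $z$ to the self-adjoint operators of norm at most $a$.
The distance is attained at $\chi_a(z)$; for the lower bound, apply the conditional expectation onto the commutative algebra generated by $z$.
In particular, $\dist_{a+a'}(z+z')\leq\dist_a(z)+\dist_{a'}(z')$.

Let $y^\lambda=x^\lambda-x^{\lambda/2}$.
Its differences have norm at most $3\beta\lambda=\lambda/c$, and $\|y_n^\lambda\|_2\leq2F(\lambda/2)$.
The operator inequality $(z-z')^2\leq\frac32z^2+3z'^2$ gives $\qv{y^\lambda}\leq3\alpha^2\lambda^2=2\lambda^2e^{-p/c}/p$.
Lemma~\ref{lem:bennett} with $\theta=p/\lambda$ and $t=s\lambda$ now yields
\[
\dist_{(2+s)\lambda}(y_n^\lambda)\leq2\sqrt2\,e^{-ps/2}F(\lambda/2),\qquad s\geq0 .
\]
Since $\|x_n^\lambda\|_\infty\leq2n\beta\lambda$, we have $x_n^\lambda=\sum_{j\geq0}y_n^{2^{-j}\lambda}$ with convergence in norm.
Apply the last bound at scale $2^{-j}\lambda$ with $s=(j+1)\log2$.
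With $\kappa=\sum_{j\geq0}2^{-j}(2+(j+1)\log2)=4+4\log2$, we obtain
\begin{equation}\label{eq:dist}
\dist_{\kappa\lambda}(x_n)\leq F(\lambda)+2\sqrt2\sum_{j\geq1}2^{-pj/2}F(2^{-j}\lambda).
\end{equation}

\paragraph{Step 3: Integration}
Let $\nu(d\lambda)=\frac12p(p-1)(p-2)\lambda^{p-3}d\lambda$ on $(0,\infty)$.
For $a>0$ and $t\geq0$,
\begin{equation}\label{eq:nu}
\int(t-a\lambda)_+^2\,\nu(d\lambda)=a^{2-p}t^p,\qquad\int(t^2-a^2\lambda^2)_+\,\nu(d\lambda)=(p-1)a^{2-p}t^p .
\end{equation}
Take the $L^2(\nu)$ norm in \eqref{eq:dist}.
The function $F(2^{-j}\,\cdot)$ has norm $2^{j(p-2)/2}\|F\|_{L^2(\nu)}$, so the right side has norm at most $(1+2\sqrt2)\|F\|_{L^2(\nu)}$.
By \eqref{eq:nu},
\[
\kappa^{1-p/2}\|x_n\|_p^{p/2}\leq4\Big(\beta^{1-p/2}\Delta_p^{p/2}+\sqrt{2p}\,\alpha^{1-p/2}s_p^{p/2}\Big).
\]
Raising this to the power $2/p\leq1$ gives
\[
\|x_n\|_p\leq4^{2/p}(\kappa/\beta)^{1-2/p}\Delta_p+\big(4\sqrt{2p}\big)^{2/p}(\kappa/\alpha)^{1-2/p}s_p .
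\]
Each coefficient is a weighted geometric mean of two numbers.
Since $4\leq\kappa/\beta\leq21c$ and $4\sqrt{2p}\leq\kappa/\alpha\leq9\sqrt p\,e^{p/(2c)}$, inequality \eqref{eq:schatten} follows. \qed

\subsection{Proof of the Inequality under the Spectral Norm}\label{sec:proof_spectral}

We prove Theorem~\ref{thm:spectral} in the form (a).
We first derive a tail bound from Lemma~\ref{lem:bennett}, then sharpen it by chaining, and finally convert it into a moment bound.

\paragraph{Step 1: A Tail Bound at One Scale}

\begin{lemma}\label{lem:tail}
Let $(Y_k)$ be a martingale in $\HB^d$ with $Y_0=0$ and differences $U_k$.
For $h>0$ and $1\leq c\leq q$,
\[
\PB\Big(Y^\star>10h,\ \ \|\qv{Y}\|\leq\frac{h^2e^{-q/c}}{q},\ \ \tr\qv{Y}\leq h^2e^q,\ \ U^\star\leq\frac hc\Big)\leq e^{-q}.
\]
\end{lemma}

\begin{proof}
By scaling, let $h=1$.
The quadratic variation is predictable and increasing.
So, by stopping, we may assume that the two bounds on $\qv{Y}$ hold almost surely.
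Put
\[
R_k=\sum_{j\leq k}\E_{j-1}\chi_{1/c}(U_j),\qquad Y_k'=\sum_{j\leq k}\chi_{1/c}(U_j)-R_k .
\]
Since $|t-\chi_{1/c}(t)|\leq ct^2/4$ and $\E_{j-1}U_j=0$, we have $\pm R_k\leq c\qv{Y}/4\leq1/4$.
Hence $\|Y_k-Y_k'\|\leq1/4$ on the event $\{U^\star\leq1/c\}$.

The martingale $Y'$ has differences of norm at most $2/c$, and $\qv{Y'}\leq\qv{Y}$.
Lemma~\ref{lem:bennett}, with $\tau=\E\tr$, $\theta=q/2$ and $t=6$, gives for every $n$
\[
\E\tr\big(|Y_n'|-\tfrac{33}4\big)_+^2\leq2e^{-3q}e^q\leq e^{-q}.
\]
The trace on the left is a convex function of $Y_n'$, hence a submartingale.
Doob's inequality gives $\PB(\sup_n\|Y_n'\|>37/4)\leq e^{-q}$, and the lemma follows.
\end{proof}

\paragraph{Step 2: Chaining}
Let $u\geq1$ be an integer.
We call a pair $(V,b)$ \emph{$u$-admissible} if there is an integer $q\geq u$ such that $\tr V\leq e^q$ and one of the following holds:
\begin{enumerate}[(i)]
\item $\cG_u(V)\leq1$ and $b\leq1/q$;
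\item $\|V\|\leq e^{-q/c}/q$ and $b\leq1/c$ for some integer $1\leq c\leq q$.
\end{enumerate}
Decreasing $b$ or the eigenvalues of $V$ preserves admissibility.

\begin{proposition}\label{prop:chain}
There is a universal constant $K\geq1$ such that, for all integers $u\geq1$,
\[
\PB\big(M^\star>K,\ (\qv{M},X^\star)\text{ is $u$-admissible}\big)\leq Ke^{-u/2}.
\]
\end{proposition}

\begin{proof}
Write $V=\qv{M}$.
By Lemma~\ref{lem:tail} and a union bound over $(q,c)$, the probability that $M^\star>10$ and (ii) holds is at most $\sum_{q\geq u}qe^{-q}\lesssim e^{-u/2}$.
It remains to treat (i).

Let $\epsilon_j=2^{-j}u^{-1/2}$ for $j\geq0$.
Apply Lemma~\ref{lem:damping} along each sample path, in the algebra of $d\times d$ matrices, with $v_k=\E_{k-1}X_k^2$ and $\sigma=\epsilon_j$.
The resulting $T_k$ is a Borel function of $v_1,\dots,v_k$, so it is predictable.
Let $M^{(j)}$ be the martingale with differences $T_kX_kT_k$.
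These differences have norm at most $X^\star$, and by \eqref{eq:ThT}, almost surely,
\[
\qv{M^{(j)}}\leq\tfrac43\epsilon_j^2,\qquad\tr\qv{M^{(j)}}\leq\tr V,\qquad\tr\qv{M-M^{(j)}}\leq2\tr(V-\epsilon_j^2)_+ .
\]
Moreover, $M^{(j)}=M$ on the event $\{\|V\|\leq\epsilon_j^2\}$.
The martingale $Y^j=M^{(j)}-M^{(j+1)}$ therefore has differences of norm at most $2X^\star$, and
\begin{equation}\label{eq:Yj}
\qv{Y^j}\leq4\epsilon_j^2,\qquad\tr\qv{Y^j}\leq8\tr(V-\epsilon_{j+1}^2)_+ .
\end{equation}

For an integer $q\geq u$, let $J(q)$ be the least $J\geq0$ with $\epsilon_J^2\leq1/q$.
We discard the event of Lemma~\ref{lem:tail} in each of the following cases:
\begin{itemize}
\item for $Y^j$ with parameters $(h,c,q)=(6\epsilon_j\sqrt m,\,m,\,m)$, for all integers $j\geq0$ and $m\geq u+2j$;
\item for $M^{(J(q))}$ with parameters $(h,c,q)=(2,q,q)$, for all integers $q\geq u$.
\end{itemize}
Their total probability is at most $\sum_{j\geq0}\sum_{m\geq u+2j}e^{-m}+\sum_{q\geq u}e^{-q}\leq4e^{-u}$.

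Fix an outcome outside these events at which $\tr V\leq e^q$ and (i) holds for some $q\geq u$, and put $J=J(q)$.
By \eqref{eq:G_bounds} we have $\|V\|\leq\epsilon_0^2$, so
\[
M=M^{(0)}=\sum_{j<J}Y^j+M^{(J)} .
\]
The last piece satisfies $\|\qv{M^{(J)}}\|\leq4/(3q)\leq4/(eq)$ and the other two conditions of Lemma~\ref{lem:tail}.
Hence $(M^{(J)})^\star\leq20$.

Now let $j<J$, so that $\epsilon_j^2>1/q$, and put $n_j=N_V(\epsilon_{j+1})$.
If $n_j=0$, then $Y^j=0$.
Otherwise let $m=m_j=u+2j+\lceil\log n_j\rceil$.
Since $4^j<q$ and $n_j\leq\tr V/\epsilon_{j+1}^2\leq4qe^q$, we have $m\leq6q$.
With $h=6\epsilon_j\sqrt m$, the bounds \eqref{eq:Yj} give
\[
\|\qv{Y^j}\|\leq\frac{h^2}{em},\qquad
\tr\qv{Y^j}\leq8n_j\epsilon_0^2=8n_j4^j\epsilon_j^2\leq h^2e^m,\qquad
2X^\star\leq\frac2q\leq\frac{6\epsilon_j}{\sqrt m}=\frac hm .
\]
Hence $(Y^j)^\star\leq60\epsilon_j\sqrt{m_j}$.
Finally, $N_V(t)\geq n_j\geq1$ on the interval $[\epsilon_{j+2},\epsilon_{j+1}]$, which has length $\epsilon_j/4$.
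Therefore
\[
\sum_{j<J:\,n_j\geq1}\epsilon_j\sqrt{m_j}\leq\sum_{j\geq0}2^{-j}\sqrt{2j+1}+\sum_{j:\,n_j\geq1}\epsilon_j\sqrt{u+\log n_j}
\leq\sum_{j\geq0}2^{-j}\sqrt{2j+1}+4\cG_u(V).
\]
As $\cG_u(V)\leq1$, we conclude that $M^\star$ is at most a universal constant.
\end{proof}

\paragraph{Step 3: The Good $\lambda$ Inequality}
Let $(W,B)$ be as in Theorem~\ref{thm:spectral}(a), and put $\Gamma=\cG_p(W)+\cJ_p(W,B)$ and $\ell=p+\log r(W)$.
Let $u$ be the least integer with $u\geq p$ and $Ke^{-u/2}\leq\frac123^{-p}$, and put $q=u+\lceil\log r(W)\rceil$.
There is a universal constant $A\geq1$ such that $u\leq Ap$ and $\ell\leq q\leq A\ell$.
With $\delta=1/(8A)$, we claim that
\begin{equation}\label{eq:admissible}
\Gamma\leq\delta\quad\Longrightarrow\quad(W,B)\text{ is $u$-admissible}.
\end{equation}

Suppose that $\Gamma\leq\delta$.
Then $\|W\|\leq1$, so $\tr W\leq r(W)\leq e^q$.
Also $\cG_u(W)\leq\sqrt A\,\cG_p(W)\leq1$.
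If $z:=qB\leq1$, then (i) holds.
Otherwise $1/q<B\leq1$, and $c=\lfloor1/B\rfloor$ satisfies $1\leq c\leq q$, $B\leq1/c$ and $q/c\leq2z$.
If $W=0$, then (ii) holds.
If $W\neq0$, then $\cJ_p(W,B)\leq\delta$ gives $\log(e+\ell B^2/\|W\|)\geq\ell B/\delta\geq8z$.
Hence $\ell B^2/\|W\|\geq e^{8z}/2$, and
\[
\|W\|\leq2qB^2e^{-8z}=\frac{2z^2e^{-8z}}{q}\leq\frac{e^{-2z}}{q}\leq\frac{e^{-q/c}}{q}.
\]
So (ii) holds again, and \eqref{eq:admissible} is proved.

Fix $\lambda>0$ and let $\rho=\inf\{k:\|M_k\|>\lambda\}$.
Conditionally on $\{\rho=k\}$, the process $M_j'=(K/\lambda)(M_{k+j}-M_k)$, $j\geq0$, is a martingale.
Its quadratic variation is at most $(K/\lambda)^2\qv{M}$, and its differences have norm at most $(K/\lambda)X^\star$.
Consider the event $\{M^\star>3\lambda,\ \Gamma\leq\delta\lambda/K\}$.
On it we have $X^\star\leq\Gamma\leq\lambda$, so $\|M_\rho\|\leq2\lambda$ and $(M')^\star>K$.
The quantity $\Gamma$ is multiplied by $s$ when $(W,B)$ is replaced by $(s^2W,sB)$.
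So, by \eqref{eq:admissible}, the pair associated with $M'$ is $u$-admissible on this event.
Applying Proposition~\ref{prop:chain} conditionally on $\{\rho=k\}$ and summing over $k$, we get
\[
\PB(M^\star>3\lambda)\leq\tfrac12\,3^{-p}\,\PB(M^\star>\lambda)+\PB(K\Gamma/\delta>\lambda).
\]
Multiply by $p\lambda^{p-1}$ and integrate over $(0,R)$.
After absorbing the first term on the right, this gives $\E(M^\star\wedge3R)^p\leq2(3K/\delta)^p\,\E\Gamma^p$.
Letting $R\to\infty$ proves \eqref{eq:spectral} and part (a), with $C=6K/\delta$.

Part (b) follows by applying the result to the Hermitian dilation $\big(\begin{smallmatrix}0&M_k\\M_k^*&0\end{smallmatrix}\big)$.
For part (c), let $\Pi_d$ be finite-rank projections increasing to the identity.
Since $\qv{\Pi_dM\Pi_d}\leq\Pi_d\qv{M}\Pi_d$, part (a) applies to $\Pi_dM\Pi_d$ with $(W,B)=(\qv{M},X^\star)$.
As $\|\Pi_dM_k\Pi_d\|$ increases to $\|M_k\|$, monotone convergence completes the proof. \qed

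\section{Concluding Remarks}\label{sec:conclusion}

We have proved Rosenthal-Burkholder inequalities for matrix martingales in two norms.
In the spectral norm, the bound depends only on the eigenvalues of the realized quadratic variation and on the largest increment.
In Schatten norms, and for noncommutative martingales, the dependence on $p$ is the same as for scalars, which settles the problem of Junge and Zeng.

Some questions remain.
The Gaussian term is optimal for every spectrum, but we have shown the jump term to be optimal only for flat spectra.
It uses just the norm and the trace of $\qv{M}$, and we have not determined the best jump term for a general spectrum.
We have also not sought the best numerical constants, and we have not addressed the questions on Markov chains raised in \citep{peng2025}.

\appendix

\section{Omitted Proofs for the Spectral Norm}\label{app:spectral}

\subsection{Proof of Corollary~\ref{cor:rank}}
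Let $W$ be obtained from $\qv{M}$ by raising its largest eigenvalue to $w=\|\qv{M}\|+\tr\qv{M}/\bar r$.
Then $\|\sqrt w\|_p\leq2\sigma$ and $r(W)\leq\bar r+1$, so $p+\log r(W)\leq2\ell$.
By \eqref{eq:G_bounds} and the monotonicity of $z/\log(e+z)$,
\[
\cG_p(W)\leq2\sqrt{\ell w},\qquad\cJ_p(W,X^\star)\leq X^\star+\frac{2\ell X^\star}{\log(e+\ell(X^\star)^2/w)}.
\]
Put $t=\ell b^2/\sigma^2$ and $L=\log(e+t)$.
Where $\ell(X^\star)^2/w\geq\sqrt t$, the last denominator is at least $L/2$.
Elsewhere $\ell X^\star\leq t^{1/4}\sqrt{\ell w}$.
Theorem~\ref{thm:spectral}(a) therefore gives
\[
\|M^\star\|_p\lesssim(1+t^{1/4})\sqrt\ell\,\sigma+b+\ell b/L .
\]
Since $t^{1/4}\lesssim1+\sqrt t/L$ and $\sqrt{t\ell}\,\sigma=\ell b$, the first inequality follows.
For the second, if $t\geq\sqrt\ell$ then $L\gtrsim\log(1+\ell)$, and otherwise $\ell b\leq\ell^{3/4}\sigma$. \qed

\subsection{Proof of Corollary~\ref{cor:bdg}}
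By localization and the monotonicity of $\cG_p$, we may assume that $M$ and its quadratic variation are bounded, and that $M$ is constant after a fixed finite time.
Sample $M$ on the grid $2^{-n}\mathbb{N}$.
As $n\to\infty$, the largest increment tends to $0$ in $L^p$ by dominated convergence.
The predictable quadratic variation of the sampled martingale tends to $\qv{M}_\infty$ in $L^q$ for every $q<\infty$; see \citep[Appendix~A.2]{peng2025}.
For $V,V'\in\HB^d$ PSD we have $\cJ_p(V,b)\leq(1+p+\log d)b$, and by \eqref{eq:G_sum} and Weyl's inequality,
\[
|\cG_p(V)-\cG_p(V')|\leq\sqrt{p+\log d}\,\|V-V'\|^{1/2}.
\]
So we may pass to the limit in \eqref{eq:spectral}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
(a) Assume $\Lambda\neq0$, and put $\epsilon_j=2^{-j}\|\Lambda\|^{1/2}$.
Let $n_j$ be the largest power of two not exceeding $\#\{i:\lambda_i(\Lambda)\geq\epsilon_j^2\}$, and let $n_{-1}=1$.
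Choose $J\geq0$ such that $n_j=n_J$ for all $j\geq J$.

We construct a diagonal martingale in stages $j=J,J-1,\dots,0$, starting with $n_J$ active entries.
During stage $j$, the $n_j$ active entries move as independent Brownian motions for time $\frac34\epsilon_j^2$, and the other entries stay fixed.
The active entries are then divided, in the order of their indices, into $n_{j-1}$ groups of equal size.
In each group, only the entry with the largest increment during this stage remains active.

Every entry has quadratic variation at most $\sum_{i\geq0}\frac34\epsilon_i^2=\epsilon_0^2$.
For $j\geq1$, all entries but the $n_{j-1}$ that reach stage $j-1$ have quadratic variation at most $\sum_{i\geq j}\frac34\epsilon_i^2=\epsilon_j^2$.
Only $n_J$ entries ever move.
Since $\lambda_i(\Lambda)\geq\epsilon_j^2$ for $i\leq n_j$, it follows that $\lambda_i(\qv{M})\leq\lambda_i(\Lambda)$ for all $i$.

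The winner in each group is uniformly distributed, given the earlier stages.
So stage $j$ raises the expected average of the active entries by $\frac{\sqrt3}2\epsilon_j\,\E\max_{i\leq n_j/n_{j-1}}g_i$, where the $g_i$ are independent standard Gaussian variables.
Put $a_j=\sqrt{\log n_j}$.
Using $\E\max_{i\leq m}g_i\gtrsim\sqrt{\log m}$ and $\sqrt{\log(n_j/n_{j-1})}\geq a_j-a_{j-1}$, we find
\[
\E M^\star\gtrsim\sum_{j\geq0}\epsilon_j(a_j-a_{j-1})=\frac12\sum_{j\geq0}\epsilon_ja_j .
\]
The increment of one active entry in stage $0$ shows that also $\|M^\star\|_p\gtrsim\sqrt p\,\epsilon_0$.
On the other hand, $N_\Lambda(t)<2n_{j+1}$ for $t\geq\epsilon_{j+1}$, so
\[
\cG_p(\Lambda)\leq\sqrt{p+\log2}\,\epsilon_0+\sum_{j\geq1}\epsilon_ja_j\lesssim\|M^\star\|_p .
\]
For the discrete-time statement, sample on a fine grid that contains the endpoints of the stages.
This leaves $\qv{M}$ and the lower bounds unchanged, and makes $\|X^\star\|_p$ as small as we wish.

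(b) Let $L=\log(e+2\ell b^2/\sigma^2)$ and $k=\lfloor\ell/L\rfloor\leq\ell$.
Let the $d$ diagonal entries be independent random walks with $k$ steps.
Each step equals $b$ or $-b$ with probability $e^{-L}$ each, and $0$ otherwise.
Then $X^\star\leq b$ and $\qv{M}=2ke^{-L}b^2\leq\sigma^2$.
Each entry reaches $kb$ with probability $e^{-kL}\geq e^{-p}/d$.
Hence $\PB(M^\star\geq kb)\geq1-\exp(-e^{-p})\geq e^{-p}/2$, and $\|M^\star\|_p\geq kb/(2e)$. \qed

\section{Omitted Proofs for Schatten Norms}\label{app:schatten}

We write $v_k=\cE_{k-1}(dx_k^2)$ and $V=\qv{x}$.
Let $\mu_t(a)$, $t>0$, be the generalized singular numbers of a positive operator $a$ \citep{fack1986}.
They are nonincreasing in $t$ and nondecreasing in $a$, and for every $q>0$ and every projection $Q$ they satisfy
\[
\tau(a^q)=\int_0^\infty\mu_t(a)^q\,dt,\qquad\mu_{2t}(a+a')\leq\mu_t(a)+\mu_t(a'),\qquad\tau(Qa)\leq\int_0^{\tau(Q)}\mu_t(a)\,dt .
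\]

\subsection{Proof of Theorem~\ref{thm:schatten}(a)}
By \eqref{eq:schatten} and $c\leq p$, it suffices to show that
\begin{equation}\label{eq:diag}
\Delta_p\leq10A_p+10s_p/p .
\end{equation}
For $p=2$ we have $\Delta_2=s_2$, so let $p>2$.
Suppose that $-a\leq dx_k\leq a$ for all $k$, and put $a_k=\cE_ka$.
Then $-a_k\leq dx_k\leq a_k$, so $dx_k=a_k^{1/2}u_ka_k^{1/2}$ for some contraction $u_k$.
Fix $\lambda>0$ and define
\[
P_0=1,\qquad P_k=P_{k-1}\ind_{[0,\lambda]}(P_{k-1}a_kP_{k-1}),\qquad Q_k=P_{k-1}-P_k,\qquad Q=\sum_kQ_k=1-P_n .
\]
These projections satisfy $P_k,Q_k\in\cM_k$, $P_ka_kP_k\leq\lambda$ and $Q_ka_kQ_k\geq\lambda Q_k$.
In particular $\|P_kdx_kP_k\|_\infty\leq\lambda$ and $\lambda\tau(Q)\leq\tau(Qa)$.
By the description of $\dist_\lambda$ in Section~\ref{sec:proof_schatten} and orthogonality,
\[
\tau(|dx_k|-\lambda)_+^2\leq\|dx_k-P_{k-1}dx_kP_{k-1}\|_2^2+2\|Q_kdx_kP_k\|_2^2+\|Q_kdx_kQ_k\|_2^2 .
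\]
By \eqref{eq:ThT}, the first term is at most $2\tau((1-P_{k-1})v_k)\leq2\tau(Qv_k)$.
For the other two, the factorization of $dx_k$ and H\"older's inequality give
\[
\|Q_kdx_kP_k\|_2^2\leq\lambda\tau(Q_ka_k)\leq\|Q_ka_kQ_k\|_2^2,\qquad
\|Q_kdx_kQ_k\|_2^2\leq\|Q_ka_kQ_k\|_2^2\leq\tau(Q_ka^2).
\]
Summing over $k$, we get $\sum_k\tau(|dx_k|-\lambda)_+^2\leq\tau(QW)$ with $W=2V+3a^2$.

Let $\bar a(t)=t^{-1}\int_0^t\mu_s(a)\,ds$, which is nonincreasing.
If $t<\tau(Q)$, then $\lambda\leq\tau(Qa)/\tau(Q)\leq\bar a(t)$.
Hence
\[
\sum_k\tau(|dx_k|-\lambda)_+^2\leq\int_0^\infty\mu_t(W)\,\ind\{\lambda\leq\bar a(t)\}\,dt .
\]
Integrate against $\nu$ using \eqref{eq:nu}, and then apply the inequalities of H\"older and Hardy:
\[
\Delta_p^p\leq\frac{p(p-1)}2\int_0^\infty\mu_t(W)\,\bar a(t)^{p-2}dt
\leq\frac{p^2}2\|W\|_{p/2}\Big(\frac p{p-1}\|a\|_p\Big)^{p-2}
\leq\frac{3ep^2}2\big(s_p^2+\|a\|_p^2\big)\|a\|_p^{p-2}.
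\]
Since $(3ep^2/2)^{1/p}\leq5$, we obtain $\Delta_p\leq5(\|a\|_p+s_p^{2/p}\|a\|_p^{1-2/p})$.
Young's inequality now gives \eqref{eq:diag}. \qed

\subsection{Proof of Theorem~\ref{thm:schatten}(b) and (c)}
For (b) it suffices to show that $s_p\lesssim S_p+\sqrt p\,\Delta_p$.
Let $z$ be the martingale with differences $dx_k^2-v_k$, so that $s_p^2\leq S_p^2+\|z_n\|_{p/2}$.

Suppose first that $2\leq p\leq4$.
The map $(a_k)\mapsto\sum_k(\cE_k-\cE_{k-1})a_k$ from $\ell^q(L^q)$ to $L^q$ has norm at most $2$ for $q=1$ and for $q=2$.
By interpolation the same holds for $q=p/2$, and so $\|z_n\|_{p/2}\leq2\Delta_p^2$.

Now let $p>4$.
Put $R=\sum_k\cE_{k-1}|dx_k|^p$, so that $\tau R=\Delta_p^p$, and let $\vartheta=(p-4)/(p-2)\in(0,1)$.
For every $\gamma>0$ and real $t$ we have $t^4\leq\gamma^2t^2+\gamma^{4-p}|t|^p$.
Hence $\qv{z}\leq\sum_k\cE_{k-1}(dx_k^4)\leq\gamma^2V+\gamma^{4-p}R$.
Optimizing $\gamma$ separately for each $t>0$ gives $\mu_{2t}(\qv{z})\leq2\mu_t(V)^\vartheta\mu_t(R)^{1-\vartheta}$.
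Since $(1-\vartheta)p/4=1-\vartheta/2$, H\"older's inequality yields
\[
\|\qv{z}\|_{p/4}\leq4\,s_p^{2\vartheta}\Delta_p^{4-2\vartheta}.
\]
This is, up to the constant, an interpolation inequality used in \citep{junge2003}.
Apply \eqref{eq:schatten} to $z$, with exponent $p/2$ and $c=p/2$.
Writing $D=\sqrt p\,\Delta_p$, we get
\[
\|z_n\|_{p/2}\lesssim\sqrt p\,s_p^\vartheta\Delta_p^{2-\vartheta}+p\Delta_p^2\leq s_p^\vartheta D^{2-\vartheta}+D^2\leq s_pD+2D^2 .
\]
Thus $s_p^2\leq S_p^2+C(s_pD+D^2)$, which implies $s_p\lesssim S_p+D$.

For (c), apply the self-adjoint results to the Hermitian dilation of $x$ in $\cM\otimes\mathbb{C}^{2\times2}$, with the trace $\tau\otimes\tr$.
The dilation multiplies $\|x_n\|_p$ and $\Delta_p$ by $2^{1/p}$.
Each of its square functions is block diagonal, and has $L^p$ norm at most $2^{1/p}$ times the larger of the row and column norms. \qed

\begin{thebibliography}{99}
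\small

\bibitem[Burkholder(1973)]{burkholder1973}
D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem[Cuculescu(1971)]{cuculescu1971}
I.~Cuculescu. Martingales on von Neumann algebras. \emph{J. Multivariate Anal.}, 1:17--27, 1971.

\bibitem[Dudley(1967)]{dudley1967}
R.~M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.}, 1:290--330, 1967.

\bibitem[Fack and Kosaki(1986)]{fack1986}
T.~Fack and H.~Kosaki. Generalized $s$-numbers of $\tau$-measurable operators. \emph{Pacific J. Math.}, 123:269--300, 1986.

\bibitem[Hitczenko(1990)]{hitczenko1990}
P.~Hitczenko. Best constants in martingale version of Rosenthal's inequality. \emph{Ann. Probab.}, 18:1656--1668, 1990.

\bibitem[Jiao et~al.(2026)]{jiao2026}
Y.~Jiao, A.~Os\k{e}kowski, L.~Wu, and Y.~Zuo. Best constants in noncommutative Burkholder inequalities. arXiv:2609.30600, 2026.

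\bibitem[Junge and Xu(2003)]{junge2003}
M.~Junge and Q.~Xu. Noncommutative Burkholder/Rosenthal inequalities. \emph{Ann. Probab.}, 31:948--995, 2003.

\bibitem[Junge and Xu(2008)]{junge2008}
M.~Junge and Q.~Xu. Noncommutative Burkholder/Rosenthal inequalities II: Applications. \emph{Israel J. Math.}, 167:227--282, 2008.

\bibitem[Junge and Zeng(2013)]{junge2013}
M.~Junge and Q.~Zeng. Noncommutative Bennett and Rosenthal inequalities. \emph{Ann. Probab.}, 41:4287--4316, 2013.

\bibitem[Junge and Zeng(2015)]{junge2015}
M.~Junge and Q.~Zeng. Noncommutative martingale deviation and Poincar\'e type inequalities with applications. \emph{Probab. Theory Related Fields}, 161:449--507, 2015. arXiv:1211.3209.

\bibitem[Kroshnin and Suvorikova(2024)]{kroshnin2024}
A.~Kroshnin and A.~Suvorikova. Bernstein-type and Bennett-type inequalities for unbounded matrix martingales. arXiv:2411.07878, 2024.

\bibitem[Ma\^itre(2025)]{maitre2025}
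T.~Ma\^itre. A matrix Burkholder-Davis-Gundy inequality. arXiv:2505.07389, 2025.

\bibitem[Martinez-Taboada and Ramdas(2026)]{martinez2026}
D.~Martinez-Taboada and A.~Ramdas. Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465, 2026.

\bibitem[Minsker(2017)]{minsker2017}
S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.}, 127:111--119, 2017.

\bibitem[Oliveira(2009)]{oliveira2009}
R.~I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600, 2009.

\bibitem[Peng et~al.(2025)]{peng2025}
Y.~Peng, Y.~Xin, and Z.~Zhang. Matrix probability inequalities under the spectral norm for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327, 2025.

\bibitem[Petz(1985)]{petz1985}
D.~Petz. Spectral scale of self-adjoint operators and trace inequalities. \emph{J. Math. Anal. Appl.}, 109:74--82, 1985.

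\bibitem[Pinelis(1994)]{pinelis1994}
I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706, 1994.

\bibitem[Randrianantoanina(2007)]{randrianantoanina2007}
N.~Randrianantoanina. Conditioned square functions for noncommutative martingales. \emph{Ann. Probab.}, 35:1039--1070, 2007.

\bibitem[Randrianantoanina(2022)]{randrianantoanina2022}
N.~Randrianantoanina. P.~Jones' interpolation theorem for noncommutative martingale Hardy spaces. arXiv:2212.08714, 2022.

\bibitem[Ruskai(1972)]{ruskai1972}
M.~B. Ruskai. Inequalities for traces on von Neumann algebras. \emph{Comm. Math. Phys.}, 26:280--289, 1972.

\bibitem[Tropp(2011)]{tropp2011}
J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16:262--270, 2011.

\bibitem[Tropp(2015)]{tropp2015}
J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8:1--230, 2015.

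\bibitem[van Handel(2017)]{vanhandel2017}
R.~van Handel. On the spectral norm of Gaussian random matrices. \emph{Trans. Amer. Math. Soc.}, 369:8161--8178, 2017.

\bibitem[Yu et~al.(2015)]{yu2015}
Y.~Yu, T.~Wang, and R.~J. Samworth. A useful variant of the Davis-Kahan theorem for statisticians. \emph{Biometrika}, 102:315--323, 2015.

\end{thebibliography}

\end{document}
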